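\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,caption}
\usepackage[margin=2.6cm]{geometry}
\def\ma{\mathcal{A}}
\def\mb{\mathcal{B}}
\def\mc{\mathcal{C}}
\def\md{\mathcal{D}}
\def\mf{\mathcal{F}}
\def\mg{\mathcal{G}}
\def\mk{\mathcal{K}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}{Construction}
\newtheorem{as}{Assumption}

\title{\bf The maximum sum of sizes of non-trivial cross-$t$-intersecting families of subspaces for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family $\mf$ of $k$-subspaces and a family $\mg$ of $\ell$-subspaces of $\mathbb F_q^n$ such that $\dim(F\cap G)\geq t$ whenever $F\in\mf$ and $G\in\mg$, and neither family has a common $t$-subspace. We determine the pairs that maximize $|\mf|+|\mg|$ for all $n$, $k$, $\ell$, $t$ and $q$. This removes every additional lower bound on $n$ from a theorem of Liu, Wang and Yao. For $t\geq2$ and $k<\ell$, the extremal structure changes exactly at $n=k+\ell$. The problem in which only one family is required to be non-trivial is also settled.
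\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, on a large ground set, a largest $t$-intersecting family of $k$-sets has $t$ common elements. Hilton and Milner \cite{HM} began the study of families without this property, and Ahlswede and Khachatrian \cite{AK} found the largest ones for all parameters. For vector spaces, the first problem was solved in \cite{FW,Hsieh}, and the solution of the second was recently completed in \cite{LLWW}.

The corresponding questions for two families ask for the maximum sum of sizes. For non-empty cross-$t$-intersecting families of sets, see \cite{HM,WZ}. When $t=1$ and neither family may have a common element, the answer is due to Frankl and Tokushige \cite{FT} and Frankl \cite{Frankl}.

Throughout, $V$ is a vector space of dimension $n$ over $\mathbb F_q$, and ${V\brack k}$ is the set of its $k$-subspaces. Two subspaces \emph{$t$-intersect} if their intersection has dimension at least $t$. Non-empty families $\mf\subseteq{V\brack k}$ and $\mg\subseteq{V\brack\ell}$ are \emph{cross-$t$-intersecting} if each member of $\mf$ $t$-intersects each member of $\mg$. A family is \emph{trivial} if some $t$-subspace lies in all its members. We call $(\mf,\mg)$ \emph{extremal} if it maximizes $|\mf|+|\mg|$ among the cross-$t$-intersecting pairs in which both families are non-trivial. This problem is degenerate unless
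\begin{equation}\label{range}
\min\{k,\ell\}\geq t+1\quad\text{and}\quad n\geq k+\ell-t+1.
\end{equation}
Liu, Wang and Yao \cite{LWY} introduced the following candidates.

\begin{con}
For $t=1$, $k\leq\ell$ and $A,B\in{V\brack k}$ with $A\cap B=0$, put
$$\mf_1=\{A,B\},\qquad \mg_1=\left\{G\in{V\brack\ell}:G\cap A\neq0,\ G\cap B\neq0\right\}.$$
\end{con}

\begin{con}\label{con2}
For $C\in{V\brack k+1}$ and $D\in{V\brack\ell+1}$, put
\begin{gather*}
\mf_2={C\brack k},\qquad \mg_2=\left\{G\in{V\brack\ell}:\dim(G\cap C)\geq t+1\right\},\\
\mf_3=\left\{F\in{V\brack k}:\dim(F\cap D)\geq t+1\right\},\qquad \mg_3={D\brack\ell}.
\end{gather*}
\end{con}

Their main theorem shows that the extremal pairs are among these, under lower bounds on $n$ stronger than \eqref{range}. For every $q$, it omits $n=k+\ell$ when $t=1$ and $k<\ell$, and it omits all $n\leq k+\ell$ when $k=t+1<\ell$. Further values of $n$ are omitted when $q\leq3$. For $\ell>k\geq t+2\geq4$, it does not decide between the two pairs of Construction \ref{con2}. Their later paper \cite{LWY2} treats pairs with a larger sum, in which one family is trivial. We prove the result in the whole range.

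\begin{thm}\label{main}
Let $q$ be any prime power, $\ell\geq k\geq t+1\geq2$ and $n\geq k+\ell-t+1$. The extremal pairs are exactly those in Table \ref{tab}, where the two families may be interchanged if $k=\ell$.
\end{thm}

\begin{center}
\captionof{table}{The extremal pairs}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
Case & $t$ & Condition & $(\mf,\mg)$\\ \hline
(i) & $1$ & $\ell\geq3$ & $(\mf_1,\mg_1)$\\ \hline
(ii) & $1$ & $\ell=2$ & $(\mf_2,\mg_2)$\\ \hline
(iii) & $\geq2$ & $n\geq k+\ell$ & $(\mf_2,\mg_2)$\\ \hline
(iv) & $\geq2$ & $n<k+\ell$ & $(\mf_3,\mg_3)$\\ \hline
\end{tabular}
\end{center}

Case (ii) is contained in \cite[Theorem 1.1 (iii)]{LWY}, and we prove the other cases. The proof in \cite{LWY} counts minimum $t$-covers. We instead compare an extremal pair with its images under transvections, and deduce that one of the two families is very small. Taking the union and intersection with an image is the device behind the fragment argument of Wang and Zhang \cite{WZ}; the difficulty here is to keep both families non-trivial.

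Section \ref{s2} carries out this reduction, and Section \ref{s3} derives Theorem \ref{main} from it. Section \ref{s4} deals with the one-sided problem. The numerical estimates are collected in Section \ref{s5}.

\section{Preliminaries}\label{s2}

In this section we assume \eqref{range} but not $k\leq\ell$, so every statement remains true with $(\mf,k)$ and $(\mg,\ell)$ interchanged. We write ${m\brack i}$ for the Gaussian coefficient and $[m]={m\brack1}$. Put
$$a=k-t,\quad b=\ell-t,\quad s=n-k-\ell+t,\quad u={n-t-1\brack a-1},\quad x=q^{a-1}{n-t-2\brack a-1}.$$
Then $a,b,s\geq1$ and $1\leq x\leq u$. A \emph{point} is a $1$-subspace, and two subspaces are \emph{disjoint} if their intersection is zero; otherwise they \emph{meet}. We use freely that exactly $q^{(k-i)(\ell-i)}{k\brack i}{n-k\brack\ell-i}$ members of ${V\brack\ell}$ intersect a given $k$-subspace in dimension $i$.

A \emph{top} is the family of all hyperplanes of a subspace. Let $\Delta(\mf)$ be the largest size of a trivial subfamily of $\mf$, and let $\gamma(\mf)=|\mf|-\Delta(\mf)$ be the usual \emph{diversity}. The first lemma is standard.

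\begin{lem}\label{degree}
If $\mf$ and $\mg$ are cross-$t$-intersecting and $\mg$ is non-trivial, then $\Delta(\mf)\leq u+q[b]x\leq[b+1]u$.
\end{lem}
\begin{proof}
Given $T\in{V\brack t}$, take $G\in\mg$ with $i=\dim(G\cap T)<t$. If $T\subseteq F\in\mf$, then $F/T$ intersects the $(\ell-i)$-space $(G+T)/T$ in dimension at least $t-i$, so it meets a fixed $(b+1)$-subspace of it. There are $u$ choices of $F/T$ through the first point of this subspace. For each of the other $q[b]$ points, there are $x$ choices through that point and not the first.
\end{proof}

\begin{lem}\label{mobius}
Fix $\alpha$ and $\beta$. Let $N(n,m,w)$ count the $m$-subspaces of an $n$-space that are disjoint from a given $\alpha$-subspace and a given $\beta$-subspace whose intersection has dimension $w$. If $m\geq1$, $1\leq w\leq\min\{\alpha,\beta\}$ and $\alpha+\beta-w<n$, then
$$N(n,m,w)-N(n,m,w-1)=q^{w-1}N(n-1,m-1,w)\geq0.$$
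\end{lem}
\begin{proof}
Put $d=\beta-w$. M\"obius inversion over the subspaces of the $\beta$-subspace gives
$$N(n,m,w)=\sum_j(-1)^jq^{\binom j2+jw}{d\brack j}q^{\alpha(m-j)}{n-\alpha-j\brack m-j}.$$
Now use $q^{jw}{d\brack j}-q^{j(w-1)}{d+1\brack j}=-q^{j(w-1)}{d\brack j-1}$ and replace $j$ by $j+1$.
\end{proof}

For the rest of the section, $(\mf,\mg)$ is extremal. In particular it is maximal: neither family can be enlarged. If a $(k+1)$-subspace $C$ contains a member of $\mf$, let $L_C$ be the intersection of all members of $\mf$ in $C$.

\begin{lem}\label{closure}
For each $G\in\mg$, either $\dim(G\cap C)\geq t+1$ or $G\cap C$ is a $t$-subspace of $L_C$. Hence every hyperplane of $C$ through $L_C$ belongs to $\mf$, and ${C\brack k}\subseteq\mf$ if $\dim L_C<t$.
\end{lem}
\begin{proof}
If $\dim(G\cap C)=t$, then $G\cap C$ lies in every member of $\mf$ in $C$. The rest follows from maximality.
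\end{proof}

A \emph{transvection} is a map $g(v)=v+\varphi(v)p$, where $p\neq0$ and $\varphi$ is a non-zero linear form with $\varphi(p)=0$. Its \emph{centre} is $P=\langle p\rangle$ and its \emph{axis} is $H=\ker\varphi$. It fixes a subspace $F$ if and only if $P\subseteq F$ or $F\subseteq H$. Otherwise $F\cap gF=F\cap H$ and $F+gF=F+P$. We say that $g$ is a \emph{symmetry} if $g\mf=\mf$ and $g\mg=\mg$.

\begin{lem}\label{exchange}
Let $g$ be a transvection such that $\mf\cap g\mf$ is non-trivial. If $\mg\cap g\mg$ is non-trivial, or if $|\mf\setminus g\mf|<\gamma(\mg)$, then $g$ is a symmetry.
\end{lem}
\begin{proof}
The families $\mf\cap g\mf$ and $\mg\cup g\mg$ are non-trivial and cross-$t$-intersecting. Thus $|\mg\setminus g\mg|\leq|\mf\setminus g\mf|$, and the second hypothesis implies the first. The same inequality now shows that $(\mf\cup g\mf,\mg\cap g\mg)$ is extremal.

Let $F\in\mf$ with $gF\neq F$. Lemma \ref{closure}, applied to the new pair, puts $F'=(F\cap H)+P$ in $\mf\cup g\mf$. Since $g$ fixes $F'$, we have $F'\in\mf$. Then $L_{F+P}\subseteq F\cap F'=F\cap H$, so $gF\in\mf$. Hence $g\mf=\mf$, and $g\mg=\mg$ by maximality.
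\end{proof}

\begin{lem}\label{move}
Let $P$ be a point of a subspace $S$, and suppose that all transvections with centre $P$ and axis containing $S$ are symmetries. If $P\nsubseteq F\in\mf$, then $L_{F+P}\subseteq F\cap S$. In particular, ${F+P\brack k}\subseteq\mf$ if $\dim(F\cap S)<t$.
\end{lem}
\begin{proof}
We have $L_{F+P}\subseteq F\cap H$ for every hyperplane $H\supseteq S$.
\end{proof}

Let $Z$ consist of $0$ and the vectors $p$ such that every transvection with centre $\langle p\rangle$ is a symmetry. This set is invariant under symmetries. If $p,p'\in Z$ are independent, some transvection with centre $\langle p'\rangle$ sends $p$ to $p+p'$. So $Z$ is a subspace. It is proper, because transvections generate $\mathrm{SL}(V)$ and $\mf\neq{V\brack k}$. Lemma \ref{move} gives
\begin{equation}\label{Z}
{F+P\brack k}\subseteq\mf\quad\text{for all $F\in\mf$ and all points $P\subseteq Z$ with $P\nsubseteq F$.}
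\end{equation}
If $\mf$ or $\mg$ is a top, maximality shows that the pair comes from Construction \ref{con2}. We therefore study the remaining pairs.

\begin{as}\label{as}
The pair $(\mf,\mg)$ is extremal, and neither family is a top.
\end{as}

\begin{lem}\label{twotops}
Under Assumption \ref{as}, at most one of $\mf$ and $\mg$ contains a top.
\end{lem}
\begin{proof}
Suppose that $\mc=\{C\in{V\brack k+1}:{C\brack k}\subseteq\mf\}$ and $\md=\{D\in{V\brack\ell+1}:{D\brack\ell}\subseteq\mg\}$ are both non-empty. Note that $C\in\mc$ if and only if $\dim(G\cap C)\geq t+1$ for all $G\in\mg$. By Lemma \ref{exchange},
\begin{equation}\label{CD}
C\cap D\subseteq Z\quad\text{for all }C\in\mc,\ D\in\md.
\end{equation}
Let $C\in\mc$ and $G\in\mg$. Then $\dim(C\cap Z)\geq t+1$. If $Z\nsubseteq G$, then $G$ lies in a member of $\md$ by \eqref{Z}, so $G\cap C\subseteq Z$. Thus always $\dim(G\cap C\cap Z)\geq t+1$, and every $(k+1)$-subspace containing $C\cap Z$ belongs to $\mc$. If $C\nsubseteq Z$ and some $D\in\md$ has a point outside $Z$, we can choose such a subspace through that point, contrary to \eqref{CD}. So, interchanging the families if necessary, all members of $\mc$ lie in $Z$.

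By \eqref{Z}, every member of $\mf$ lies in $Z$. Since the symmetries induce all transvections of $Z$, we get $\mf={Z\brack k}$, and $\dim Z\geq k+2$ by Assumption \ref{as}. If some $D\in\md$ is not in $Z$, choose a point $Q$ of $D$ outside $Z$. Otherwise we likewise have $\mg={Z\brack\ell}$ with $\dim Z\geq\ell+2$, and we choose any point $Q$ outside $Z$. Let $g$ have centre $Q$ and axis $H\nsupseteq Z$. Then $\mf\cap g\mf$ contains ${Z\cap H\brack k}$, and $\mg\cap g\mg$ contains ${D\brack\ell}$ or ${Z\cap H\brack\ell}$, respectively. Both are non-trivial, so $g$ is a symmetry. But $gZ\neq Z$.
\end{proof}

The next proof is a symmetrization in the manner of Zykov.

\begin{lem}\label{cover}
Under Assumption \ref{as}, no $(t+1)$-subspace $t$-intersects all members of $\mf\cup\mg$.
\end{lem}
\begin{proof}
Suppose that $J$ does. By maximality, all $k$-subspaces through $J$ are in $\mf$ and all $\ell$-subspaces through $J$ are in $\mg$. For $L\in{J\brack t}$, let $f_L$ be the number of $F\in\mf$ with $F\cap J=L$, and let $\mc_L$ be the set of the corresponding spaces $F+J$. Define $g_L$ and $\md_L$ from $\mg$ in the same way. Let $\bar f$ and $\bar g$ be the means of $f_L$ and $g_L$ over the $[t+1]\geq3$ choices of $L$.

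Let $L\neq L'$ and $f_L,g_{L'}>0$. If $F\cap J=L$ and $G\cap J=L'$, then $J\subseteq F+G$, so
$$\dim((F+J)\cap(G+J))=\dim(F\cap G)+2\geq t+2.$$
Keep the members containing $J$, and replace the others by all hyperplanes of the members of $\mc_L$ and of $\md_{L'}$, respectively. The resulting pair $\Pi(L,L')$ is cross-$t$-intersecting, and both its families are non-trivial. At least $[t+1](f_L+g_{L'})$ of its members do not contain $J$. Therefore $f_L+g_{L'}\leq\bar f+\bar g$.

By non-triviality, at least two of the $f_L$ and two of the $g_L$ are positive. Match the two largest $f_L$ with the two largest $g_{L'}$ so that matched indices differ, and add the two inequalities. It follows that $f_L$ and $g_L$ do not depend on $L$, so every $\Pi(L,L')$ is extremal.

Take distinct $L,L',L''$, and $F\in\mf$ with $F\cap J=L''$. Since $F$ $t$-intersects the whole second family of $\Pi(L,L')$, it belongs to the first, and $C=F+J\in\mc_L$. Hence $L_C\subseteq L\cap L''$, and $\mf$ contains a top. The same holds for $\mg$, contrary to Lemma \ref{twotops}.
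\end{proof}

\begin{lem}\label{trace}
Under Assumption \ref{as}, let $\mk$ be an inclusion-maximal trivial subfamily of $\mf$. Put
$$\mb=\mf\setminus\mk,\qquad K=\bigcap_{F\in\mk}F,\qquad I=\bigcap_{F\in\mf}F,\qquad J=\bigcap_{B\in\mb}(B+K).$$
Suppose that $|\mb|\geq2$, and that every transvection with centre in $K$ which fixes a member of $\mb$ is a symmetry. Then the following hold.
\begin{itemize}
\item[\rm(i)] $\dim I=t-1$, $\dim K=t$ and $\dim J\geq t+1$.
\item[\rm(ii)] For $B\in\mb$, the space $C=B+K$ has dimension $k+1$, satisfies $L_C\subsetneq J$, and contains exactly $q^{k-\dim L_C}$ members of $\mb$.
\item[\rm(iii)] If $\dim(G\cap J)<t$ for some $G\in\mg$, then $\mg$ contains a top.
\end{itemize}
\end{lem}
\begin{proof}
We first show that $B\cap K=I$ for all $B\in\mb$. Otherwise some $p\in B\cap K$ lies outside some $B'\in\mb$. All transvections with centre $\langle p\rangle$ fix $B$, so $p\in Z$. Take a hyperplane $H\supseteq B'$ with $p\notin H$. The transvections with axis $H$ and centre in $K\cap H$ are symmetries, so $p+(K\cap H)\subseteq Z$. Hence $K\subseteq Z$. Each family has a member not containing $K$, and \eqref{Z} contradicts Lemma \ref{twotops}.

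Suppose that $\dim(K/I)\geq2$, and take distinct $B,B'\in\mb$. As $P$ runs over the points of $K$ outside $I$, the space $B+P$ takes at least two values. So we can choose $P$ with $B'\nsubseteq B+P$. Lemma \ref{move} with $S=B+P$ gives $\dim L_{B'+P}<k$, so some $F\in\mf$ satisfies $P\subseteq F\subseteq B'+P$. Then $F\cap K=I+P$ is neither $I$ nor $K$, a contradiction. Thus $\dim K=t$ and $\dim I=t-1$.

Transvections with a common centre are composed by adding their linear forms. Hence all transvections with centre in $K$ and axis containing $J$ are symmetries. Lemma \ref{move} with $S=J$ gives (iii) and its analogue for $\mf$. If $J=K$, both families would therefore contain a top; this proves (i). The same lemma gives $I\subseteq L_C\subseteq B\cap J\subsetneq J$. The members of $\mb$ in $C$ are the hyperplanes through $L_C$ and not through $K$, which proves (ii).
\end{proof}

\begin{prop}\label{small}
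Under Assumption \ref{as}, the following hold.
\begin{itemize}
\item[\rm(i)] If $\ell\geq3$ and $\gamma(\mf)\leq\gamma(\mg)$, then $\gamma(\mf)\leq q[b]x$.
\item[\rm(ii)] If $|\mf|\leq\gamma(\mg)$, then $|\mf|\leq3u$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Use the notation of Lemma \ref{trace} with $|\mk|=\Delta(\mf)$. We may assume $\gamma(\mf)=|\mb|\geq2$. If $g$ has its centre in $K$ and fixes a member of $\mb$, then $\mf\cap g\mf\supsetneq\mk$, so $g$ is a symmetry by Lemma \ref{exchange}. Thus Lemma \ref{trace} applies. If $\dim J\geq t+2$, there are at most ${n-t-2\brack a-1}$ spaces $C=B+K$.

Suppose that $\mf$ contains a top. Then $I=0$, so $t=1$ and $b\geq2$. By Lemmas \ref{twotops} and \ref{trace}, $J$ meets all members of both families, so $\dim J\geq t+2$ by Lemma \ref{cover}. Hence $|\mb|\leq q^k{n-t-2\brack a-1}=q^2x\leq q[b]x$.

Suppose that $\mf$ contains no top. Then $\dim L_C\geq t$, so each $C$ contains at most $q^a$ members of $\mb$. It suffices to show that there are at most $[b]{n-t-2\brack a-1}$ spaces $C$, and only $\dim J=t+1$ needs attention. As $J$ $t$-intersects all members of $\mf$, Lemma \ref{cover} gives $G\in\mg$ with $i=\dim(G\cap J)<t$. Since $L_C\subseteq J$, Lemma \ref{closure} gives $\dim(G\cap C)\geq t+1$. So the $a$-space $C/J$ intersects the $(\ell-i)$-space $(G+J)/J$ in dimension at least $t+1-i$. It therefore meets a fixed $b$-subspace, and the bound follows.

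(ii) Now every transvection $g$ for which $\mf\cap g\mf$ is non-trivial is a symmetry. If $\mf$ contained a top ${C\brack k}$, we would have $C\subseteq Z$, and $\mg$ would contain a top by \eqref{Z}. So $\mf$ contains no top.

We claim that always $\dim L_C\geq t+1$. Otherwise $L=L_C$ has dimension $t$; take $A\in\mf$ with $L\nsubseteq A$. If $C\nsubseteq A+L$, choose a point $Q$ of $C$ outside $A+L$. If $C\subseteq A+L$, then $\dim(A\cap L)\leq t-2$ because $A\nsubseteq C$, and we choose any point $Q$ of $C$ outside $L$. In both cases
$$\dim(A\cap(L+Q))<t\quad\text{and}\quad L\nsubseteq A+Q.$$
Take $g$ with centre $Q$ and an axis containing $A$ but not $L$. It fixes $A$ and all hyperplanes of $C$ through $L+Q$. These form a non-trivial subfamily of $\mf$, so $g$ is a symmetry. But $gC=C$ and $gL\neq L$, a contradiction.

Let $\mk$ be any inclusion-maximal trivial subfamily. If $|\mb|\geq2$, the claim and Lemma \ref{trace} give $\dim J\geq t+2$, and each $C$ contains at most $q^{a-1}$ members of $\mb$. So $|\mb|\leq x$ in every case. Since $\mf$ is non-trivial, it has two distinct such subfamilies. Their common members contain a fixed $(t+1)$-subspace, whence $|\mf|\leq u+2x\leq3u$.
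\end{proof}

\section{Proof of the main result}\label{s3}

Let $M$ be the sum of sizes of an extremal pair. For $\mf\subseteq{V\brack k}$, let $\Gamma(\mf)$ be the family of $\ell$-subspaces that $t$-intersect all members of $\mf$. Write $\phi_m=\prod_{i=1}^m(1-q^{-i})$.

\subsection{Proof of Theorem \ref{main} (i) for $n=k+\ell$}

Here $F\cap G=0$ if and only if the Pl\"ucker vectors of $F$ and $G$ have non-zero wedge product. Put $N_0=q^{k\ell}$, $z=1/q$ and $\nu={n\brack k}/N_0$. We use two known facts.
\begin{itemize}
\item A non-zero element of $\bigwedge^kV$ has non-zero product with the Pl\"ucker vectors of at least $N_0$ members of ${V\brack\ell}$, and likewise with $k$ and $\ell$ interchanged. This is the minimum distance of the Grassmann code \cite{Nogin}.
\item The disjointness matrix of ${V\brack k}$ and ${V\brack\ell}$ has singular values $N_0q^{-i(n+1-i)/2}$, $0\leq i\leq k$, and the largest is simple \cite[Proposition 3.4]{ST}. By the expander mixing lemma, cross-$1$-intersecting families of sizes $\alpha N_0$ and $\beta N_0$ thus satisfy $q^n\alpha\beta\leq(\nu-\alpha)(\nu-\beta)$, that is,
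\begin{equation}\label{mixing}
(q^n-1)\alpha\beta\leq\nu(\nu-\alpha-\beta).
\end{equation}
\end{itemize}

Let an extremal pair have sizes $\alpha N_0\leq\beta N_0$. Let $\ma$ be the smaller family, and let $r$ be the dimension of the span of its Pl\"ucker vectors. Clearly $r\geq2$. If $r=2$, two members $A,B$ give a basis, and every member contains $A\cap B$. Then $A\cap B=0$, and the span contains no other decomposable point. So $\ma=\{A,B\}$ and $\dim A=k$, as required.

Suppose that $r\geq3$. Write $\phi_k=1-z-z^2+\varepsilon$. Then $\varepsilon=z^3$ if $k=2$, and always $\varepsilon>z^5$ by Euler's pentagonal number theorem. Two disjoint $k$-subspaces have $N_0\phi_k$ common complements, so comparison with $(\mf_1,\mg_1)$ gives
\begin{equation}\label{lower}
\alpha+\beta\geq\nu-(1+z+z^2-\varepsilon)+2/N_0.
\end{equation}
A linear form is non-zero on at most $q^{r-1}$ of the $[r]$ points of the span. The first fact and double counting give the Griesmer--Wei bound $\beta\leq\nu-(1+z+\dots+z^{r-1})$. If $r=3$, then $|\ma|\geq2+N_0\varepsilon>q^3>[3]$, which is impossible. So $r\geq4$ and
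$$\beta\geq\alpha\geq\alpha_0:=z^3+\varepsilon+2/N_0.$$
Let $\sigma=1+z+z^2+z^3$. Since $\nu\geq z^6{5\brack2}>(1+z^2)\sigma$, inequality \eqref{lower} yields
$$\alpha\beta\geq\alpha_0(\alpha+\beta-\alpha_0)\geq\alpha_0(\nu-\sigma)>\frac{\alpha_0\nu}{q^2+1}.$$
Substituting this and \eqref{lower} into \eqref{mixing}, we get
$$(q^n-1)(z^3+2z^{k\ell})+(q^n+q^2)\varepsilon<(q^2+1)(1+z+z^2)\leq2q^2+z+z^2.$$
The left side equals $2q^2+3z-z^3-2z^6$ if $n=5$, and exceeds $q^3+q-z^3$ if $n\geq6$. Both cases are contradictory. \qed

\subsection{Proof of Theorem \ref{main} (i) for $n>k+\ell$}\label{s32}

In this subsection $t=1$, $\ell\geq\max\{k,3\}$ and $n\geq k+\ell+1$. Put
$$u_i={n-2\brack i-2},\quad W=[k]^2u_\ell,\quad \eta=1-\frac{2[k-1]}{(q+1)q^k},\quad Y=u_\ell\left(1-\frac{([k]+[k-1])[\ell-2]}{[n-2]}\right).$$
By the union bound, at least $Y$ of the $(\ell-2)$-subspaces of an $(n-2)$-space are disjoint from a given $k$-subspace and a given $(k-1)$-subspace. The weighting in the next proof is taken from \cite[Lemma 2.6]{LWY}.

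\begin{lem}\label{third}
We have $|\mg_1|\geq\eta W$. If $\mf\subseteq{V\brack k}$ has at least three members, two of which are disjoint, then $|\mg_1|-|\Gamma(\mf)|$ is at least $[\ell]^2-1$ for $k=2$, and at least $3u_k$ for $k\geq3$.
\end{lem}
\begin{proof}
Let $A,B$ be disjoint $k$-subspaces, and let $\mg_1=\Gamma(\{A,B\})$. A \emph{transversal} is a $2$-subspace meeting both. Let $F$ have dimension $f\in\{0,k\}$, and let $\tau$ count the transversals disjoint from $F$. Let $\tau'$ count the $3$-subspaces $A'+B'$ disjoint from $F$, where $0\neq A'\subseteq A$ and $0\neq B'\subseteq B$. Double counting gives $(q+1)\tau'\leq2[k-1]\tau$. An $i$-subspace disjoint from $F$ lies in $E_i=q^{f(\ell-i)}{n-f-i\brack\ell-i}$ members of ${V\brack\ell}$ disjoint from $F$, and $E_3\leq q^{-k-1}E_2$.

Give an $\ell$-subspace $G$ with $\dim(G\cap A)=i$ and $\dim(G\cap B)=j$ the weight
$$[i][j]-q{i\brack2}[j]-q[i]{j\brack2}.$$
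This is $0$ if $ij=0$. Otherwise it is $[i][j]\bigl(1-\frac{q([i-1]+[j-1])}{q+1}\bigr)\leq1$. So the number of members of $\mg_1$ disjoint from $F$ is at least
\begin{equation}\label{bonf}
\tau E_2-q\tau'E_3\geq\eta\tau E_2.
\end{equation}
Taking $F=0$ proves the first assertion. Now let $A,B,F$ be distinct members of $\mf$.

Let $k=2$. A point of $A$ or $B$ lies on $q+1$ transversals, and any other point on at most one. If $F\subseteq A+B$, then $\tau\geq q^2$ and $\tau'=0$. Otherwise $\tau\geq q^2+q$, so $\eta\tau\geq q^2$. Thus the left side of \eqref{bonf} is at least $q^2E_2\geq q^{2\ell-2}[\ell-1]$. This equals $[\ell]^2-1$ if $(q,\ell)=(2,3)$. In all other cases it exceeds $[\ell]^2$, since $[\ell-1]\geq4$.

Let $k\geq3$. At least $q^{k-1}$ points $P$ of $A$ lie outside $F$. At most one of them satisfies $B\subseteq F+P$, since this forces $F+B=B+P$. For each of the others, at least $q^{k-1}$ points of $B$ lie outside $F+P$. Hence $\tau\geq12$. Also $E_2\geq(1-[k]q^{-k-1})u_\ell\geq u_\ell/2$. Lemma \ref{num1} gives $\eta\tau E_2\geq4u_\ell\geq3u_k$.
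\end{proof}

\begin{lem}\label{inter}
If $\mf\subseteq{V\brack k}$ is non-trivial and no two members are disjoint, then $|\mg_1|-|\Gamma(\mf)|$ is at least $[3]$ for $k=2$, and at least $3u_k$ for $k\geq3$.
\end{lem}
\begin{proof}
Choose $A,B\in\mf$ so that $D=A\cap B$ has the least possible dimension $w$. Then $1\leq w<k$. Lemma \ref{mobius} with $\alpha=\beta=k$ gives
\begin{equation}\label{excess}
|\Gamma(\{A,B\})|-|\mg_1|=N(n,\ell,w)-N(n,\ell,0)\leq[w]N(n-1,\ell-1,w).
\end{equation}
For a point $P$ of $D$, take $F\in\mf$ not containing it, and put $F'=(F+P)/P$. By the choice of $w$, some $w$-subspace $E$ of $F'\cap(A/P)$ contains $F'\cap(D/P)$. Extend $E+D/P$ to a $k$-subspace $A'$ of $V/P$ with $A'\cap F'=E$.

Consider the $\ell$-subspaces $G\supseteq P$ such that $G/P$ is disjoint from $F'$, and $(G/P)\cap A'$ is either zero or a point outside $F'$ and $D/P$. There are at least
$$N(n-1,\ell-1,w)+([k]-[w]-[w-1])Y$$
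of them. They lie in $\Gamma(\{A,B\})\setminus\Gamma(\mf)$ and satisfy $G\cap D=P$. Summing over $P$ and using \eqref{excess}, we obtain
$$|\mg_1|-|\Gamma(\mf)|\geq[w]([k]-[w]-[w-1])Y.$$
For $k=2$ this is $qY\geq u_\ell/2\geq[4]/2>[3]$, by Lemma \ref{num1}. For $k\geq3$, the coefficient of $Y$ is $[k]-1$ if $w=1$, and at least $(q+1)(1-q^{-1}-q^{-2})[k]$ if $w\geq2$. Both are at least $\frac34[k]$, and Lemma \ref{num1} applies again.
\end{proof}

Now let $(\mf,\mg)$ be extremal, so $M\geq|\mg_1|+2>\eta W$. Every member of $\mf$ meets a fixed member of $\mg$. Together with Lemmas \ref{degree} and \ref{num1}, this gives
\begin{equation}\label{crude}
\Delta(\mf)\leq[\ell]u_k\leq\frac W{[k]},\qquad \Delta(\mg)\leq[k]u_\ell=\frac W{[k]},\qquad |\mf|\leq[\ell]^2u_k.
\end{equation}
If $|\mf|=2$, the pair is $(\mf_1,\mg_1)$.

Let $k=2$. Then $|\mf|\leq[\ell]^2$. If no two members of $\mf$ are disjoint, they lie in a $3$-subspace and $|\mf|\leq[3]$. So Lemmas \ref{third} and \ref{inter} force $|\mf|=2$.

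Let $k\geq3$. We claim that $|\mf|\leq3u_k$ or $|\mg|\leq3u_\ell$. This is clear if one family is a top, as a top has at most $[n-2]$ members. Otherwise, by Proposition \ref{small} (i) and \eqref{crude}, the family of smaller diversity has size at most $2W/[k]$. The other family then has diversity at least $M-3W/[k]>2W/[k]$, by Lemma \ref{num1}. Proposition \ref{small} (ii) proves the claim.

If $|\mf|\leq3u_k$, Lemmas \ref{third} and \ref{inter} force $|\mf|=2$. If $|\mg|\leq3u_\ell$ and $k=\ell$, interchange the families. If $|\mg|\leq3u_\ell$ and $k<\ell$, then \eqref{crude} and Lemma \ref{num1} give $M\leq(\frac12+\frac3{49})W<\eta W$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main} (iii) and (iv)}

In this subsection $t\geq2$, and again we do not assume $k\leq\ell$. Put
\begin{equation}\label{mu}
R=q^{ab}{k\brack t}{b+s-1\brack b-1},\qquad \mu=\frac R{16}\left(1-\frac{[b-1]}{[b+s-1]}\right).
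\end{equation}

\begin{lem}\label{gap}
If $\mf\subseteq{V\brack k}$ is non-trivial and is not contained in a top, then $|\Gamma(\mf)|\leq|\mg_2|-\mu$.
\end{lem}
\begin{proof}
Choose $A,B\in\mf$ maximizing $d=k-\dim(A\cap B)$. A clique of the Grassmann graph has a common $(k-1)$-subspace or lies in a top \cite[Section 9.3]{BCN}, so $d\geq2$.

Choose $G$ uniformly among the $\ell$-subspaces with $\dim(G\cap A)=t$. Then $T=G\cap A$ and $\bar G=(G+A)/A$ are independent and uniform in ${A\brack t}$ and ${V/A\brack b}$. Given them, $G/T$ is the image of a uniformly random linear lift $\bar G\to V/T$. Put
$$\bar B=(A+B)/A,\qquad v=\dim(\bar G\cap\bar B),\qquad j=t-\dim(T\cap B).$$
The lift induces a linear map $\bar G\cap\bar B\to(A+B)/(B+T)$. This map is uniformly random, because $A/T$ maps onto the target. Its target has dimension $d-j$, and its kernel has dimension $\dim(G\cap B)-t+j$. Let $p_j(v)$ be the probability that a random linear map $\mathbb F_q^v\to\mathbb F_q^{d-j}$ has a kernel of dimension at least $j$. Given $T$ and $\bar G$, this is the probability that $G$ $t$-intersects $B$. One more coordinate of the map lowers the dimension of the kernel by at most one, so $p_j(v)$ is non-increasing in $j$.

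If $j=0$, then $d\leq a$, and we use instead a member $F\in\mf$ with $T\nsubseteq F$. Fix an $(a+1)$-subspace $E$ of $(F+T)/T$. If $G$ $t$-intersects $F$, then $G/T$ meets $E$. By the choice of $d$, we have $\dim(E\cap(A/T))\geq a+1-d$. By Lemma \ref{mobius}, the probability given $T$ of meeting $E$ is largest when equality holds. In that case the computation above shows that it is $\mathbb E(p_1(v))$.

A random $2$-subspace of $A$ is disjoint from $A\cap B$ with probability at least $\rho=(1-q^{-d})(1-q^{1-d})$. Since $t\geq2$, we get $\Pr(j\geq2)\geq\rho$. Let $r=[b]/[b+s]$ be the probability that $\bar G$ contains a given point. Then $\mathbb E([v])=[d]r$ and $\Pr(v=d)\leq r[b-1]/[b+s-1]$. Lemma \ref{matrix} now gives
$$\Pr(G\in\Gamma(\mf))\leq\mathbb E\bigl((1-\rho)p_1(v)+\rho p_2(v)\bigr)\leq\frac{15}{16}r+\frac1{16}\Pr(v=d)\leq r\left(1-\frac\mu R\right).$$
There are $R/r$ choices of $G$. If $\mg_2$ is defined by a subspace $C\supseteq A$, it contains exactly $R$ of them, as well as every $\ell$-subspace intersecting $A$ in dimension greater than $t$. The lemma follows.
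\end{proof}

Suppose that some pair satisfies Assumption \ref{as}. Interchanging the families if necessary, let $\gamma(\mf)\leq\gamma(\mg)$. Lemma \ref{degree}, Proposition \ref{small} (i) and Lemma \ref{num2} (i) give
$$|\mf|\leq\left(\frac29+\frac2{15}\right)M=\frac{16}{45}M,\qquad \gamma(\mg)=M-|\mf|-\Delta(\mg)\geq\frac{19}{45}M.$$
So $|\mf|\leq3u$ by Proposition \ref{small} (ii). By Lemma \ref{closure}, $\mf$ is not contained in a top. Lemma \ref{gap} then gives $M\leq3u+|\mg_2|-\mu$, contrary to Lemma \ref{num2} (ii). Thus every extremal pair comes from Construction \ref{con2}. For $k=\ell$ its two pairs differ only by an interchange, and for $k<\ell$ Lemma \ref{compare} decides between them. \qed

\section{Concluding remarks}\label{s4}

In \cite[Proposition 4.1]{LWY}, only $\mf$ is required to be non-trivial, and the best pairs are found for $\ell\geq k+2$ under lower bounds on $n$. This version can now be solved without restrictions.

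\begin{prop}
Assume \eqref{range}. Let $\mf\subseteq{V\brack k}$ and $\mg\subseteq{V\brack\ell}$ maximize $|\mf|+|\mg|$ among the cross-$t$-intersecting pairs with $\mf$ non-trivial. Then either the pair is extremal, and so is given by Theorem \ref{main}, or $\mg=\{G\}$ and $\mf$ consists of all $k$-subspaces that $t$-intersect $G$.
\end{prop}
\begin{proof}
Let $S$ be the number of $k$-subspaces that $t$-intersect a given $\ell$-subspace $G$. Then $|\mf|+|\mg|\geq\max\{M,S+1\}$. If ${n\brack k}\geq{n\brack\ell}$, then by \cite[Theorem 1.4]{WZ} every cross-$t$-intersecting pair has sum at most $S+1$, with equality only if one family is a singleton. So assume ${n\brack k}<{n\brack\ell}$; for $t=1$ this means $k<\ell$ and $s\geq2$. We must exclude a trivial $\mg$ with $|\mg|\geq2$.

The number of $k$-subspaces that $t$-intersect two distinct $\ell$-subspaces $G,G'$ is largest when $\dim(G\cap G')=\ell-1$ \cite[Lemma 2.3]{LWY2}. For such a pair, among the $F$ with $\dim(F\cap G)=t$, a proportion
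$$\left(1-\frac{[b]}{[\ell]}\right)\left(1-\frac{[a]}{[a+s]}\right)>(1-q^{-t})(1-q^{-s})\geq\frac38$$
satisfy $F\cap(G+G')=F\cap G\nsubseteq G'$, and so do not $t$-intersect $G'$. When $\dim(F\cap G)\geq t$ is raised by one, the number of $F$ is multiplied by less than $q/((q^{t+1}-1)(q^{s+1}-1))\leq2/21$. Hence $|\mf|\leq(1-\frac38\cdot\frac{19}{21})S<\frac23S$, and we have a contradiction if $|\mg|\leq\frac13\max\{M,S\}$.

For $t\geq2$, this bound follows from Lemmas \ref{degree} and \ref{num2}. For $t=1$ we have $|\mg|\leq[k]u_\ell<M/(\eta[k])$, which suffices unless $k=q=2$. In that case, if $\ell=3$, then $|\mg|\leq3[n-2]\leq\frac{28}3[n-3]\leq S/3$. If $\ell\geq4$, then $S\leq[n-3][n-1]<\frac{27}4{n-2\brack2}\leq\frac{27}4u_\ell$. So $|\mf|+|\mg|<\frac{15}2u_\ell=\eta W<M$, again a contradiction.
\end{proof}

\section{Some inequalities}\label{s5}

\begin{lem}\label{num1}
In the setting of Section \ref{s32}, we have $[\ell]^2u_k\leq q^{k-\ell}W$, $\eta>2/3$ and $Y\geq u_\ell/4$. If $k\geq3$, then also $\eta[k]>5$ and $[k]Y\geq4u_k$.
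\end{lem}
\begin{proof}
Since $n\geq k+\ell+1$, we have $u_\ell/u_k\geq\prod_{i=k}^{\ell-1}[i+2]/[i-1]$. With $[i-1][i+1]\leq[i]^2$, this gives
$$\frac W{[\ell]^2u_k}\geq\prod_{i=k}^{\ell-1}\frac{[i]^2[i+2]}{[i+1]^2[i-1]}\geq q^{\ell-k}.$$
Next, $1-\eta<2/(q(q^2-1))\leq1/3$. For $k\geq3$, either $[k]\geq13$, or $[k]=7$ and $\eta=3/4$. So $\eta[k]>5$.

From $[\ell-2]/[n-2]\leq q^{-k-1}$ we get $Y\geq\frac79u_\ell$ for $q\geq3$, and $Y\geq(\frac14+2^{-k})u_\ell$ for $q=2$. As $u_\ell\geq q^{\ell-k}u_k$, this gives $[k]Y\geq4u_k$ for $k\geq3$, unless $q=2$ and $k=\ell=3$. In that case $Y=u_k-10\geq\frac{21}{31}u_k$, which suffices.
\end{proof}

\begin{lem}\label{matrix}
Let $d\geq2$ and $0\leq v<d$. With $p_j(v)$ and $\rho$ as in the proof of Lemma \ref{gap},
$$(1-\rho)p_1(v)+\rho p_2(v)\leq\frac{15}{16}\cdot\frac{[v]}{[d]}.$$
\end{lem}
\begin{proof}
The case $v=0$ is clear. For $v\geq1$, put $c_j=p_j(v)[d]/[v]$ and $c=(1-\rho)c_1+\rho c_2$. We have $1-\rho\leq(q+1)q^{-d}$. The union bounds $p_1(v)\leq[v]q^{1-d}$ and $p_2(v)\leq{v\brack2}q^{4-2d}$ give
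$$c_1\leq\frac q{q-1},\qquad c_2\leq\frac{q^{v-d+3}}{(q+1)(q-1)^2},$$
and $c_2=0$ if $v=1$. If $q\geq3$, then $c\leq\frac23$ for $v=1$, and $c\leq\frac29+\frac9{16}$ for $v\geq2$. If $q=2$ and $v\leq d-2$, then $c\leq\frac34$ for $v=1$, and $c\leq\frac23+\frac43\cdot\frac3{16}=\frac{11}{12}$ for $v\geq2$.

Let $q=2$ and $v=d-1$. Then $p_1(v)=1-\phi_{d-1}$ and $p_2(v)=1-2\phi_{d-1}$, so the left side is $1-(1+\rho)\phi_{d-1}$. For $d=2,3,4$ it equals $\frac5{16},\frac{97}{256},\frac{3299}{8192}$, while the right side equals $\frac5{16},\frac{45}{112},\frac7{16}$. For $d\geq5$ we have $\rho>0.9$ and $\phi_{d-1}>0.288$, so the left side is less than $0.453<\frac{15}{16}\cdot\frac{15}{31}$.
\end{proof}

In the rest of this section, $t\geq2$ and \eqref{range} holds. The number of members of $\mg_2$ intersecting $C$ in dimension $t+1+e$ is
$$m_e(a,b)=q^{(a-e)(b-1-e)}{a+t+1\brack a-e}{b+s-1\brack b-1-e}.$$
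Thus $|\mg_2|=\sum_{e\geq0}m_e(a,b)$ and $|\mf_3|=\sum_{e\geq0}m_e(b,a)$. The ratio of consecutive terms is less than $q/((q^{t+2}-1)(q^{s+1}-1))\leq2/45$. Therefore, with $R$ as in \eqref{mu},
\begin{equation}\label{mainterm}
m_0(a,b)\geq\frac{43}{45}|\mg_2|,\qquad R=\frac{q^a[t+1]}{[k+1]}m_0(a,b)\geq\frac78m_0(a,b)\geq\frac45|\mg_2|.
\end{equation}

\begin{lem}\label{num2}
Let $m=\max\{|\mf_2|+|\mg_2|,\ |\mf_3|+|\mg_3|\}$, so that $m\leq M$.
\begin{itemize}
\item[\rm(i)] $u+q[b]x\leq\frac29m$ and $q[b]x\leq\frac2{15}m$.
\item[\rm(ii)] $3u+|\mg_2|-\mu<m$.
\end{itemize}
\end{lem}
\begin{proof}
We have $m>m_0(b,a)={\ell+1\brack b}\theta u$, where ${\ell+1\brack b}\geq{b+3\brack3}$ and
$$\theta=\prod_{i=1}^{a-1}\frac{1-q^{-s-i}}{1-q^{-b-s-i}}\geq\prod_{i=1}^b(1-q^{-s-i})\geq\frac9{16}.$$

(i) If $b\geq2$, then ${b+3\brack3}\geq16[b+1]$, so both quantities are at most $[b+1]u\leq m/9$. If $b=1$, then $x=\theta u\geq\frac34u$ and $m>[4]x$. It remains to note that $(q+\frac43)/[4]\leq\frac29$ and $q/[4]\leq\frac2{15}$.

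(ii) If $a=1$, then $3u=3<|\mf_2|$. If $b=2$, then $m>155\cdot\frac{21}{32}u>90u$, and $\mu\geq|\mg_2|/30$ by \eqref{mainterm}. If $b\geq3$, then $m>1395\cdot\frac9{16}u>120u$ and $\mu\geq|\mg_2|/40$. In each case (ii) follows.

Now let $b=1$ and $a\geq2$. Then $u={a+s\brack a-1}$, $|\mg_2|={k+1\brack a}$ and $\mu=R/16\geq|\mg_2|/20$. If $s\geq t$, then
$$|\mg_2|=\frac{[k+1]}{[a]}{k\brack a-1}\leq\frac{[t+3]}{[2]}u,\qquad m>(1-q^{-3})[t+2]u.$$
So it suffices that $3+\frac{19}{20}\cdot\frac{q[t+2]+1}{q+1}\leq(1-q^{-3})[t+2]$. For $q=2$ this reads $29[t+2]\geq398$, which is true. For $q\geq3$ it follows from $[4](\frac1{q+1}-q^{-3})>4$.

If $s<t$, then $u\leq{k-1\brack t}$, and $\mu=q^a{k\brack t}/16\geq q^ku/16$. This suffices if $q^k\geq48$. Otherwise $q=2$ and $k\in\{4,5\}$. For $k=4$ we have $3u\leq21<|\mf_2|$, and for $k=5$ we have $3u-\mu\leq u\leq35<|\mf_2|$.
\end{proof}

\begin{lem}\label{compare}
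Let $k<\ell$. Then $|\mf_2|+|\mg_2|-|\mf_3|-|\mg_3|$ is positive if $n\geq k+\ell$, and negative if $n<k+\ell$.
\end{lem}
\begin{proof}
The term $m_e(b,a)$ vanishes for $e\geq a$. For $0\leq e<a$,
$$\frac{m_e(a,b)}{m_e(b,a)}=\prod_{i=a+1}^b\frac{q[i-e][i+s-1]}{[i-e-1][i+t+1]}.$$
If $n<k+\ell$, then $s<t$, and for $e=0$ each factor is less than $(q+1)/q^2\leq3/4$. So $|\mg_2|<|\mf_3|$ by \eqref{mainterm}, and clearly $|\mf_2|<|\mg_3|$.

If $n\geq k+\ell$, then $s\geq t$. Since $[i+t-1]>(q+1)[i-1]$, each factor is at least
$$\frac{q^2+q/[i-1]}{q^2+(q+1)/[i+t-1]}>\frac{q^2[i-1]+q}{q^2[i-1]+1}\geq1+\frac1{(q^2+1)[i-1]}.$$
As $m_0(b,a)\geq{\ell+1\brack2}[a]$ and $\ell\geq4$, we conclude that
$$|\mg_2|-|\mf_3|>\frac{m_0(b,a)}{(q^2+1)[a]}\geq\frac{[\ell+1][\ell]}{[4]}\geq[\ell+1]=|\mg_3|.$$
This proves the lemma.
\end{proof}

\end{document}
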